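# The Serre–Tate theorem for commutative group stacks along $p$-isogenies of the base

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bertapelle and Mazzari proved the Serre–Tate theorem for 1-motives over artinian local rings with perfect residue field. We extend it to all bounded complexes of flat commutative group schemes locally of finite presentation, and more generally to commutative group stacks, over any ring in which $p$ is nilpotent. We also replace nilpotent thickenings by all ring maps that are invertible modulo $p$ up to a power of Frobenius. These include arbitrary divided power thickenings and non-surjective maps such as Frobenius itself. We prove that they are exactly the maps for which the theorem holds after every base change.

## 1. Introduction

Fix a prime $p$. All rings are commutative, and $p$ is nilpotent in every base ring.

### Known results

Let $I\subset R$ be a nilpotent ideal. The Serre–Tate theorem says that lifting an abelian scheme from $R/I$ to $R$ is equivalent to lifting its Barsotti–Tate (BT) group. See Messing [Me, V.2.3], Drinfeld's proof in [Ka, Theorem 1.2.1], and Grothendieck's approach in [Il].

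Bertapelle and Mazzari [BM] proved the same statement for Deligne 1-motives when $R$ is artinian local and $R/I$ is a perfect field. This is the form used in the recent paper [MW]. Deformations of Deligne 1-motives are also treated in the theses [Ma] and [Mo, §2.6], and I claim no novelty for Deligne 1-motives along nilpotent ideals.

There are two extensions in directions not considered here. Würthen and Zhao [WZ] treat pointwise polarizable log 1-motives along strict infinitesimal thickenings of locally noetherian fs log schemes. Lurie [Lu2] treats spectral abelian varieties.

### New results

**Definition 1.1.** A ring map $f\colon R\to R'$ is a *$p$-isogeny* if there is an $n$ such that $\bar f\colon R/p\to R'/p$ satisfies
$$x^{p^n}=0\ \text{ for all }x\in\ker\bar f,\qquad y^{p^n}\in\operatorname{im}\bar f\ \text{ for all }y\in R'/p .$$

Examples include quotients by nilpotent ideals, and quotients by any ideal with divided powers, since there $x^N=N!\,\gamma_N(x)$. Other examples are the Frobenius of any $\mathbb F_p$-algebra and purely inseparable field extensions of finite exponent.

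Let $D^+(R)\supset D^b(R)$ be the bounded below and the bounded derived $\infty$-categories of abelian sheaves on the big fppf site of $R$. Write $\Sigma$ for the shift, and put
$$M[p^n]=\operatorname{fib}(M\xrightarrow{p^n}M),\qquad M[p^\infty]=\operatorname{fib}(M\to M[1/p])=\varinjlim M[p^n].$$
Let $X_m(M)$ be the higher stack attached to $\tau^{\le0}\Sigma^mM$ by the Dold–Kan correspondence. For a sheaf $G$ and $m\geq 0$, this is the classifying stack $B^mG$.

**Definition 1.2.** An object $M\in D^b(R)$ is *algebraic* if $X_m(M)$ is a smooth higher Artin stack for all large $m$. An object $B\in D^b(R)$ is a *BT complex* if $B[1/p]=0$ and $B[p]$ is algebraic. These objects form full subcategories $\mathcal A(R)$ and $\mathcal{BT}(R)$.

By a *flat group* we mean a commutative group algebraic space that is flat and locally of finite presentation. Every bounded complex of flat groups is algebraic (§2), and every BT group is a BT complex.

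For $f\colon R\to R'$, let
$$\operatorname{Def}(f)=\mathcal A(R')\times_{\mathcal{BT}(R')}\mathcal{BT}(R).$$
Its objects are triples $(M',B,\varepsilon)$ with $\varepsilon\colon f^*B\xrightarrow{\sim}M'[p^\infty]$. The Serre–Tate functor is
$$\Delta_f\colon\mathcal A(R)\to\operatorname{Def}(f),\qquad M\mapsto(f^*M,\,M[p^\infty],\,\mathrm{can}).$$

**Theorem A.** *Let $f\colon R\to R'$ be a ring map.*

1. *If $f$ is a $p$-isogeny, then $\Delta_f$ is an equivalence, and the same holds for every base change of $f$.*
2. *Conversely, if the Serre–Tate functor is fully faithful for every base change of $f$, then $f$ is a $p$-isogeny.*

For the concrete consequences we use the following terms.

- A *lattice* is a sheaf that is étale locally isomorphic to some $\mathbb Z^r$.
- A *semi-abelian scheme* is a smooth separated commutative group scheme whose geometric fibres are semi-abelian varieties. Its toric rank may vary.
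- A *semi-abelian 1-motive* is a complex $[L\to G]$ in degrees $-1,0$, with $L$ a lattice and $G$ a semi-abelian scheme. It is a *Deligne 1-motive* if $G$ is an extension of an abelian scheme by a torus.
- A *quasi-finite BT group* is a $p$-power torsion sheaf on which $p$ is surjective, with kernel a quasi-finite flat group.

**Theorem B.** *Let $f\colon R\to R'$ be a $p$-isogeny. In each row below, $M\mapsto(f^*M,M[p^\infty],\mathrm{can})$ is an equivalence from the category of objects $M$ to the category of triples $(M',B,\varepsilon)$.*

| | $M$ over $R$ and $M'$ over $R'$ | $B$ over $R$ |
|---|---|---|
| (1) | Deligne 1-motives | BT groups |
| (2) | semi-abelian 1-motives | quasi-finite BT groups |
| (3) | flat groups (or flat groups that are schemes) | BT complexes |

**Theorem C.** *Let $I\subset R$ be a nil ideal. The functor of Theorem B(1) for $R\to R/I$ is an equivalence if and only if there is an $N$ with $x^N=0$ for all $x\in I$.*

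The theorem of [BM] is Theorem B(1) for the map from an artinian local ring to its perfect residue field. To my knowledge, Theorem A(1) and rows (2) and (3) are new even for nilpotent thickenings. The extension of row (1) to all $p$-isogenies and the two converses also appear to be new.

### Method

The starting point is Drinfeld's observation that the kernel of reduction is killed by a power of $p$ [Ka, §1.1]. The formulation by a cartesian square of $\infty$-categories follows [Lu2].

Drinfeld's existence proof begins with some lift and corrects it by an isogeny. In our setting a lift need not exist: for example, $\alpha_p$ does not lift to $\mathbb Z/p^2$. So for nilpotent thickenings we construct the lift directly as a complex of sheaves, and then prove that it is algebraic. For Frobenius we do use an isogeny argument. There a uniform torsion estimate (Lemma 3.2) replaces the Verschiebung.

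## 2. Algebraic complexes

### Conventions

For $M\in D^+(R)$, an $R$-algebra $A$ and an ideal $J\subset A$, put
$$M(A)=R\Gamma(A_{\rm fppf},M),\qquad M(A,J)=\operatorname{fib}\big(M(A)\to M(A/J)\big).$$
The cohomology sheaf $\mathcal H^k(M)$ is the sheafification of $A\mapsto H^kM(A)$, and $\pi_iX_m(M)(A)=H^{m-i}M(A)$.

The functor $M\mapsto M(A)$ commutes with uniformly bounded below filtered colimits. Hence $M[1/p]$ and $M[p^\infty]$ can be computed on sections. Base change $f^*$ is restriction to $R'$-algebras. Its right adjoint is given by $(f_*M')(A)=M'(A\otimes_RR')$.

An object is *killed by $q$* if $q$ times its identity is zero. Objects killed by a power of $p$ are closed under shifts and extensions. So a bounded complex is killed by a power of $p$ if each of its cohomology sheaves is.

### Artin stacks

We use the indexing of [To]. An fppf sheaf of spaces $X$ is *$0$-geometric* if it is an affine scheme. It is *$n$-geometric* if there is a jointly epimorphic family of affine *charts* $U_\alpha\to X$ whose base changes to any affine $V\to X$ are $(n-1)$-geometric and smooth over $V$. It is *smooth* if the charts are smooth over the base. An *Artin stack* will mean a stack that is $n$-geometric for some $n$ and locally of finite presentation.

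A functor $X$ from $R$-algebras to spaces is *homogeneous* if
$$X(A')\xrightarrow{\ \sim\ } X(A)\times_{X(A/J)}X(A'/J')$$
whenever $A'\to A$ maps a nilpotent ideal $J'$ isomorphically onto an ideal $J$ of $A$. This is the strong form of Schlessinger's condition.

A morphism $Y\to X$ is *formally smooth* if
$$Y(A)\to Y(A/J)\times_{X(A/J)}X(A)$$
is surjective on $\pi_0$ for all nilpotent $J$. It is *formally étale* if these maps are equivalences.

We use the following standard facts ([TV, §§1.3, 1.4, 2.1, 2.2], [Lu1, §5], [To]).

**(S1)** Artin stacks are closed under fibre products. An Artin stack that is a sheaf of sets is an algebraic space.

**(S2)** Artin stacks are homogeneous and commute with filtered colimits of algebras. An Artin stack is smooth if and only if it is formally smooth.

**(S3)** Let $Y\to Z$ be an fppf torsor under a flat Artin group stack $H$. If $Y$ is a smooth Artin stack, so is $Z$. If $H$ and $Z$ are smooth Artin stacks, so is $Y$.

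Fact (S3) uses Toën's theorem that flat atlases locally of finite presentation define the same class of stacks as smooth atlases [To, Theorem 2.1].

### First properties

Say that $M\in D^b(R)$ has *level $\le m$* if $\mathcal H^k(M)=0$ for $k>m$ and $X_m(M)$ is a smooth Artin stack. In that case $\operatorname{Spec}R\to X_{m+1}(M)$ is an $X_m(M)$-torsor, so $M$ has level $\le m+1$ by (S3). Thus $M$ is algebraic if and only if it has level $\le m$ for some $m$. Every $X_k(M)$, $k\in\mathbb Z$, is then an Artin stack, being an iterated loop stack of one.

By (S3), a flat group has level $\le1$.

Let $M_1\to M_2\to M_3$ be a fibre sequence with $M_1$ of level $\le m$. Then $X_m(M_2)\to X_m(M_3)$ is an $X_m(M_1)$-torsor. So $M_2$ has level $\le m$ if and only if $M_3$ does.

It follows that $\mathcal A(R)$ and $\mathcal{BT}(R)$ are stable subcategories, and that bounded complexes of flat groups are algebraic. Since $M[p^\infty][p]=M[p]$, the functor $\Delta_f$ is well defined. It is exact.

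**Lemma 2.1.** *A BT complex $K$ killed by a power of $p$ is algebraic.*

*Proof.* Let $q$ be a power of $p$ killing $K$, and put $N_j=K\oplus\Sigma^{-j}K$. Then $N_1\simeq K[q]$ is algebraic, being an iterated extension of copies of $K[p]$.

Consider the map $N_j\to\Sigma^{-j}N_1$ that is zero on $K$ and the identity on the common summand $\Sigma^{-j}K$. Its fibre is $N_{j+2}$. So $N_j$ is algebraic for all odd $j\geq 1$.

Fix $m$. Since $K$ is bounded below, $X_m(K)=X_m(N_j)$ for $j\gg0$. Hence $X_m(K)$ is an Artin stack. For large $m$ it is a retract of the smooth stack $X_m(N_1)$, so it is formally smooth, and therefore smooth. ∎

Call $N\in D^+(R)$ *$m$-tame* if it satisfies the following conditions, and *tame* if it does so for some $m$.

- **(T1)** $A\mapsto N(A)$ commutes with filtered colimits.
- **(T2)** $N(A',J')\xrightarrow{\sim}N(A,J)$ whenever $A'\to A$ maps a nilpotent ideal $J'$ isomorphically onto an ideal $J$ of $A$.
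- **(T3)** $H^kN(A,J)=0$ for $k>m$ and $J$ nilpotent.

**Lemma 2.2.** *If $M$ has level $\le m$, then $M$ is $m$-tame, and every class in $H^kM(A)$ with $k>m$ vanishes étale locally on $A$. Every BT complex is tame.*

*Proof.* Conditions (T1) and (T2) follow from (S2), applied to all the $X_k(M)$.

Let $J$ be nilpotent. For $k\ge m$, the map $H^kM(A)\to H^kM(A/J)$ is surjective because $X_k(M)$ is smooth. For $k>m$, the trivializations of a point of $X_k(M)(A)$ form an $X_{k-1}(M)$-torsor. This torsor is smooth and surjective over $A$. So trivializations exist étale locally, and they lift from $A/J$ to $A$. In particular $H^kM(A)\to H^kM(A/J)$ is injective for $k>m$. This proves (T3).

Let $B$ be a BT complex with $B[p]$ of level $\le m$. All the $B[p^n]$ then have level $\le m$, and (T1)–(T3) pass to $B=\varinjlim B[p^n]$. ∎

## 3. Torsion estimates

In this section $N\in D^+(R)$ is $m$-tame.

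**Lemma 3.1.** *If $J^e=0$ and $qJ=0$ for an integer $q$, then $q^{e-1}$ kills every $H^kN(A,J)$. If $J$ is any nil ideal, then $H^kN(A,J)$ is $p$-power torsion, and it is zero for $k>m$.*

*Proof.* For the first claim, filtering by powers of $J$ reduces us to $e=2$. For an $A$-module $P$, put $t(P)=N(A\oplus P,P)$, where $A\oplus P$ is the trivial square-zero extension.

By (T2), $t(P\oplus P')\simeq t(P)\times t(P')$. So $P\mapsto H^kt(P)$ is an additive functor, and $q$ kills $H^kt(J)$. Applying (T2) to the ring map $A\oplus J\to A$, $(a,x)\mapsto a+x$, gives $t(J)\simeq N(A,J)$.

For the second claim, (T1) gives
$$N(A,J)=\varinjlim N(A,J_\alpha),\tag{3.1}$$
where $J_\alpha$ runs over the finitely generated ideals contained in $J$. These are nilpotent, and $p$ is nilpotent in $A$. Apply the first claim and (T3). ∎

The next bound does not depend on the number of generators of $J$.

**Lemma 3.2.** *Suppose that $pA=0$ and that $x^p=0$ for all $x\in J$. Then $H^kN(A,J)$ is killed by $p^{(p-1)(m+1-k)}$ for every $k\le m+1$.*

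*Proof.* We first treat a universal case. Put $A_i=A[t_1,\dots,t_i]/(t_1^p,\dots,t_i^p)$, and let $\mathfrak t=(t_1,\dots,t_r)\subset A_r$. Each map $A_i\to A_{i-1}$, $t_i\mapsto0$, has an algebra section. Therefore
$$N(A_r,\mathfrak t)\simeq\bigoplus_{i=1}^rN(A_i,(t_i)).$$
Since $(t_i)^p=0$, Lemma 3.1 shows that $p^{p-1}$ kills the cohomology of $N(A_r,\mathfrak t)$, for every $r$.

Now use descending induction on $k$, for all pairs $(A,J)$ at once. For $k=m+1$ the group is zero by Lemma 3.1. Let $k\le m$. By (3.1) we may assume that $J=(x_1,\dots,x_r)$, so that $J$ is nilpotent.

The $A$-algebra map
$$A_r\to A\times_{A/J}A,\qquad t_i\mapsto(x_i,0),$$
is surjective, and its second component is the augmentation. Its kernel $J'$ thus lies in $\mathfrak t$, so $y^p=0$ for all $y\in J'$.

By (T2), the first projection identifies $N(A\times_{A/J}A,\,J\times0)$ with $N(A,J)$. We obtain a fibre sequence
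$$N(A_r,J')\to N(A_r,\mathfrak t)\to N(A,J),$$
and hence an exact sequence
$$H^kN(A_r,\mathfrak t)\to H^kN(A,J)\to H^{k+1}N(A_r,J').$$
The left term is killed by $p^{p-1}$. The right term is killed by $p^{(p-1)(m-k)}$, by induction. ∎

Suppose now that $pR=0$, and let $\varphi\colon R\to R$ be the Frobenius. For an $R$-algebra $A$, let $\varphi_*A$ be $A$ with its structure map precomposed with $\varphi$. Then $(\varphi^*N)(A)=N(\varphi_*A)$.

The Frobenius of $A$ is an $R$-algebra map $A\to\varphi_*A$. It defines a natural morphism $F_N\colon N\to\varphi^*N$. Directly from the definition, $\varphi^*(F_N)=F_{\varphi^*N}$.

**Proposition 3.3.** *If $pR=0$ and $N\in D^b(R)$ is tame, then $K=\operatorname{fib}(F_N)$ is killed by a power of $p$.*

*Proof.* Suppose first that the Frobenius of $A$ is surjective, with kernel $J$. Then $K(A)=N(A,J)$. By Lemmas 3.1 and 3.2, $H^kK(A)$ is killed by a power $q_k$ of $p$ that does not depend on $A$.

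For general $A$, choose a surjection $P\to A$ from a polynomial $\mathbb F_p$-algebra. Let $P_\infty$ be obtained by adjoining all $p$-power roots of the variables, and put $A_\infty=A\otimes_PP_\infty$. This ring has surjective Frobenius. It is also a filtered colimit of finite free, faithfully flat $A$-algebras.

Let $x\in H^kK(A)$. Then $q_kx$ vanishes over $A_\infty$. Since $K$ satisfies (T1), $q_kx$ vanishes on an fppf cover of $A$. So $q_k$ kills $\mathcal H^k(K)$. As $K$ is bounded, the claim follows. ∎

## 4. A representability criterion

In this section $I\subset R$ is an ideal with $I^2=0$. A subscript $0$ denotes restriction to algebras over $R_0=R/I$.

**Lemma 4.1.** *Let $u\colon U\to X$ be a morphism of homogeneous functors, with $U$ formally smooth over $R$. If $u_0$ is formally smooth, so is $u$. If $u_0$ is formally étale, so is $u$.*

*Proof.* It suffices to test on $A\to A/J$ with $J^2=0$. Using the filtration $J\supset IJ\supset0$, we may also assume that $IJ=0$. Then $J$ is a module over $A_0=A/IA$.

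Let $Z$ be homogeneous and $z\in Z(A)$. Apply homogeneity to the sum map $A\oplus J\to A$ and to the reduction map $A\oplus J\to A_0\oplus J$. This gives equivalences, natural in $(Z,z)$,
$$\operatorname{fib}\big(Z(A)\to Z(A/J)\big)\simeq\operatorname{fib}\big(Z(A\oplus J)\to Z(A)\big)\simeq\operatorname{fib}\big(Z(A_0\oplus J)\to Z(A_0)\big).$$
The fibres are taken over $z$ and its images.

Let $\bar y\in U(A/J)$. We must show that the map from lifts of $\bar y$ to lifts of $u(\bar y)$ is surjective on $\pi_0$, respectively an equivalence. Choose a lift $y\in U(A)$, and apply the displayed equivalences to $(U,y)$ and $(X,u(y))$. They identify this map with the corresponding map for $A_0\oplus J\to A_0$. These are $R_0$-algebras, so the hypothesis on $u_0$ applies. ∎

**Proposition 4.2.** *Let $X$ be a homogeneous, formally smooth fppf sheaf of spaces over $R$. If $X_0$ is smooth and $n$-geometric, so is $X$.*

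*Proof.* We use induction on $n$, for all $(R,I)$ at once. A smooth affine $R_0$-scheme $U_0$ lifts to a smooth affine $R$-scheme $U$ [St, Tag 07M8]. Any map $U_0\to X_0$ then extends to $U\to X$, because $X$ is formally smooth.

For $n=0$, take $U_0=X_0$. By Lemma 4.1, $U\to X$ is formally étale. Hence for every $A$,
$$U(A)\simeq U(A/IA)\times_{X(A/IA)}X(A)\simeq X(A).$$

For $n>0$, lift the charts of $X_0$ to maps $U_\alpha\to X$. These are formally smooth by Lemma 4.1. Given $\operatorname{Spec}A\to X$, put $Y_\alpha=U_\alpha\times_X\operatorname{Spec}A$. This sheaf is homogeneous and formally smooth over $A$, and its restriction to $A/IA$ is smooth and $(n-1)$-geometric. By induction, $Y_\alpha$ is smooth and $(n-1)$-geometric over $A$.

The charts of all the $Y_\alpha$ are smooth over $A$. They cover $\operatorname{Spec}A$, because they do so modulo $I$. Thus the $U_\alpha\to X$ are jointly epimorphic and form a family of charts. ∎

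## 5. Proof of Theorem A(1)

For $M,N\in\mathcal A(R)$, put
$$E_f(M,N)=\operatorname{fib}\big(\operatorname{RHom}_R(M,N)\to\operatorname{RHom}_{R'}(f^*M,f^*N)\big).$$
Recall that a complex $E$ is *derived $p$-complete* if $R\varprojlim(\cdots\xrightarrow pE\xrightarrow pE)=0$. This holds when $E$ is killed by a power of $p$.

**Lemma 5.1.** *The functor $\Delta_f$ is fully faithful if and only if every $E_f(M,N)$ is derived $p$-complete.*

*Proof.* Since $M[p^\infty]$ is a colimit of objects killed by powers of $p$, we have $\operatorname{RHom}(M[p^\infty],N[1/p])=0$. Hence
$$\operatorname{RHom}(M[p^\infty],N[p^\infty])=\operatorname{RHom}(M[p^\infty],N).$$
The fibre of $\operatorname{RHom}(M,N)\to\operatorname{RHom}(M[p^\infty],N[p^\infty])$ is therefore
$$\operatorname{RHom}(M[1/p],N)=R\varprojlim\nolimits_p\operatorname{RHom}(M,N).$$
The same holds over $R'$. Full faithfulness means that these two fibres agree, that is, $R\varprojlim_pE_f(M,N)=0$. ∎

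**Proposition 5.2.** *If $f\colon R\to R/I$ is the quotient map and $I^2=0$, then $\Delta_f$ is an equivalence.*

*Proof.* For tame $N\in D^b(R)$, let $K_N=\operatorname{fib}(N\to f_*f^*N)$, so that $K_N(A)=N(A,IA)$. By (T3) and Lemma 3.1, $K_N$ is bounded and killed by a power of $p$. Since $E_f(M,N)=\operatorname{RHom}(M,K_N)$, Lemma 5.1 gives full faithfulness.

Now let $(M_0,B,\varepsilon)\in\operatorname{Def}(f)$.

*Construction of the lift.* Put $Q=f_*(M_0[1/p])\in D^+(R)$. Thus
$$Q(A)=M_0(A/IA)[1/p],\qquad f^*Q=M_0[1/p].$$
Multiplication by $p$ is invertible on $Q$ and nilpotent on $K_B$, so $\operatorname{RHom}(Q,K_B)=0$. Therefore
$$\operatorname{RHom}_R(Q,B)\xrightarrow{\ \sim\ }\operatorname{RHom}_{R/I}(f^*Q,f^*B).$$
In particular, the boundary map $M_0[1/p]\to\Sigma M_0[p^\infty]\simeq\Sigma f^*B$ lifts to a map $\delta\colon Q\to\Sigma B$. Let $M=\operatorname{fib}(\delta)$. We have a fibre sequence
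$$B\to M\to Q$$
whose restriction is identified, through $\varepsilon$, with $M_0[p^\infty]\to M_0\to M_0[1/p]$. So $M[p^\infty]\simeq B$ and $f^*M\simeq M_0$, compatibly with $\varepsilon$. It remains to show that $M$ is bounded and algebraic.

*Boundedness.* Choose $m$ such that $M_0$ has level $\le m$ and $B$ is $m$-tame. Lemma 3.1, applied to $M_0$, gives $Q(A,J)=0$ for all nilpotent $J$. Hence $M(A,J)=B(A,J)$, and $M$ satisfies (T2) and (T3).

Let $k>m$ and $x\in H^kM(A)$. By Lemma 2.2, the reduction of $x$ vanishes on an étale cover of $A/IA$. Lift this cover to an étale cover $\tilde A$ of $A$. By (T3), the map $H^kM(\tilde A)\to H^kM(\tilde A/I\tilde A)$ is injective, so $x$ vanishes over $\tilde A$. Thus $\mathcal H^k(M)=0$ for $k>m$.

*Algebraicity.* The sheaf $X_m(M)$ is homogeneous by (T2) and formally smooth by (T3). Its restriction $X_m(M_0)$ is a smooth Artin stack. By Proposition 4.2, so is $X_m(M)$. Hence $M$ has level $\le m$. ∎

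**Proposition 5.3.** *If $pR=0$ and $\varphi$ is the Frobenius of $R$, then $\Delta_\varphi$ is an equivalence.*

*Proof.* By naturality of $F$, the composite
$$\operatorname{RHom}(M,N)\xrightarrow{\varphi^*}\operatorname{RHom}(\varphi^*M,\varphi^*N)\xrightarrow{-\circ F_M}\operatorname{RHom}(M,\varphi^*N)$$
is composition with $F_N$. By Proposition 3.3, the fibres of the second map and of the composite are killed by a power of $p$. So the same is true of $E_\varphi(M,N)$, and $\Delta_\varphi$ is fully faithful.

Let $\xi=(M',B,\varepsilon)\in\operatorname{Def}(\varphi)$. The source and target of $\varphi$ are both $R$, so we can form $\Delta_\varphi(M')=(\varphi^*M',M'[p^\infty],\mathrm{can})$. The maps
$$F_{M'}\colon M'\to\varphi^*M',\qquad\varepsilon\circ F_B\colon B\to M'[p^\infty]$$
define a morphism $\xi\to\Delta_\varphi(M')$, by means of the homotopy
$$\varphi^*(\varepsilon\circ F_B)=\varphi^*\varepsilon\circ F_{\varphi^*B}\simeq F_{M'[p^\infty]}\circ\varepsilon .$$

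The fibre of this morphism is a triple $(K',K,\varepsilon')$, with $K'=\operatorname{fib}(F_{M'})$ and $K=\operatorname{fib}(F_B)$. Both are killed by a power of $p$, by Proposition 3.3. So $K[p^\infty]=K$ and $K'[p^\infty]=K'$, and $K$ is algebraic by Lemma 2.1. Thus $\varepsilon'$ identifies this triple with $\Delta_\varphi(K)$.

We have found a fibre sequence $\Delta_\varphi(K)\to\xi\to\Delta_\varphi(M')$. The essential image of a fully faithful exact functor is closed under extensions, so it contains $\xi$. ∎

*Proof of Theorem A(1).* Call $f$ *good* if $\Delta_f$ is an equivalence. For $R\xrightarrow fR'\xrightarrow gR''$, the natural functor $\operatorname{Def}(f)\to\operatorname{Def}(gf)$ is the base change of $\Delta_g$ along $\mathcal{BT}(R)\to\mathcal{BT}(R')$. If $g$ is good, this functor is an equivalence, and then $f$ is good if and only if $gf$ is good. By Propositions 5.2 and 5.3, nilpotent thickenings and powers of Frobenius are therefore good.

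Let $f$ be a $p$-isogeny of $\mathbb F_p$-algebras, with $n$ as in Definition 1.1. Define $g\colon R'\to R$ by $g(y)=x^{p^n}$, where $f(x)=y^{p^n}$. This is a well-defined ring map, and both $gf$ and $fg$ are the $2n$-th power of Frobenius. In the sequence
$$\mathcal A(R)\xrightarrow{a}\operatorname{Def}(f)\xrightarrow{b}\operatorname{Def}(gf)\xrightarrow{c}\operatorname{Def}(fgf),$$
both $ba$ and $cb$ are equivalences. Hence $b$ is an equivalence, and so is $a=\Delta_f$.

For a general $p$-isogeny $f$, the composite $R\to R/p\to R'/p$ is good, and so is $R'\to R'/p$. Hence $f$ is good.

Finally, $p$-isogenies are stable under base change. We may check this modulo $p$. The ring map $A\otimes_RR'\to A$, $a\otimes y\mapsto a^{p^{2n}}g(y)$, composes with $A\to A\otimes_RR'$ in either order to give the $2n$-th power of Frobenius. This implies both conditions of Definition 1.1. ∎

## 6. Proof of Theorem B

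**Lemma 6.1.** *Let $N\in\mathcal A(R)$. Suppose that every geometric fibre $N_s$ is a flat group placed in degree $0$. Then so is $N$.*

*Proof.* Suppose that $N$ has level $\le m$ with $m\ge1$. The zero section $e\colon\operatorname{Spec}R\to X_m(N)$ is a morphism of smooth Artin stacks over $R$. Its geometric fibres $s\to B^mN_s$ are flat and surjective, and they are smooth if $m\ge2$. By the fibrewise criteria for flatness and smoothness, applied in charts, $e$ has the same properties.

So $e$ is an fppf epimorphism, which means that $\mathcal H^m(N)=0$. Moreover
$$X_{m-1}(N)=\operatorname{Spec}R\times_{X_m(N)}\operatorname{Spec}R$$
is flat, and it is smooth if $m\ge2$. By descending induction, $\mathcal H^k(N)=0$ for $k>0$ and $X_0(N)$ is flat.

Suppose that $\mathcal H^k(N)\ne0$ for some $k<0$, and take $k$ minimal. By (S1), $\mathcal H^k(N)=X_k(N)$ is a group algebraic space locally of finite presentation. Its geometric fibres are trivial, so it is unramified. Its zero section is then a surjective open immersion, which is a contradiction.

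Hence $N=X_0(N)$ is a sheaf, and by (S1) it is a flat group. ∎

**Lemma 6.2.** *Semi-abelian 1-motives form a full subcategory of $\mathcal A(R)$: the mapping spaces between them are the discrete sets of morphisms of complexes.*

*Proof.* Let $G$ be a semi-abelian scheme and $L$ a lattice. Then $\operatorname{Hom}(G,L)=0$, since $G$ has connected fibres and $L$ is étale.

Also $\operatorname{Ext}^1(G,L)=0$. Indeed, an extension $E$ is étale and separated over $G$, so it is a smooth group scheme. Its fibrewise identity component $E^0$ is an open subgroup [SGA3, VI$_B$, 3.10]. The étale map $E^0\to G$ is surjective on each geometric fibre, with kernel a finite subgroup of the torsion-free group $L_s$. So it is an isomorphism, and the extension splits.

For two semi-abelian 1-motives, consider the spectral sequence
$$E_1^{i,j}=\bigoplus\nolimits_a\operatorname{Ext}^j(M^a,N^{a+i})\Rightarrow\operatorname{Ext}^{i+j}(M,N),\qquad -1\le i\le1,\quad j\ge0 .$$
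We have just shown that $E_1^{-1,0}=E_1^{-1,1}=0$. So the negative Ext groups vanish, and $\operatorname{Ext}^0(M,N)=E_2^{0,0}$ is the group of morphisms of complexes. ∎

*Proof of Theorem B.* Let $M=[L\to G]$ be a semi-abelian 1-motive. Multiplication by $p^n$ on $G$ is flat, surjective and quasi-finite, as one checks on fibres. So $M[p^n]$ is a sheaf, and it is an extension of $L/p^nL$ by $G[p^n]$. Thus $M[p^\infty]$ is a quasi-finite BT group. For a Deligne 1-motive it is the BT group used in [BM].

By Lemma 6.2, the functor in each row is the restriction of $\Delta_f$ to full subcategories. By Theorem A(1), it remains to prove the following: *if $M\in\mathcal A(R)$ and $f^*M$ is of one of the listed kinds, then $M$ is of the same kind.*

The map $\operatorname{Spec}R'\to\operatorname{Spec}R$ is an integral universal homeomorphism. In particular, every algebraically closed point of $\operatorname{Spec}R$ factors through it.

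*Row (3).* By Lemma 6.1, $M$ is a flat group. Suppose that $f^*M$ is a scheme. The projection $f^*M\to M$ is an integral homeomorphism. We use Chevalley's theorem in the form of [Ry, Theorem 8.1]: an algebraic space that receives an integral surjection from an affine scheme is affine. So the images of the affine opens of $f^*M$ are affine opens of $M$, and $M$ is a scheme.

*Row (2).* Let $f^*M=[L'\to G']$. By topological invariance of the étale site, $L'=f^*L$ for a lattice $L$ over $R$. The fppf cohomology of $L$ equals its étale cohomology, so topological invariance also gives $L\simeq f_*f^*L$.

By adjunction, the projection $f^*M\to\Sigma L'$ therefore descends to a map $M\to\Sigma L$. Its fibre $G$ is algebraic, and $f^*G=G'$. By row (3), $G$ is a flat group and a scheme. Its geometric fibres are semi-abelian varieties, so it is smooth. It is separated, because $G'$ is separated and $G'\to G$ is surjective and universally closed. Finally, $M$ is the cone of a morphism $L\to G$, so it is a semi-abelian 1-motive.

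*Row (1).* Here the toric rank of $G'$ is locally constant, and hence so is that of $G$. A semi-abelian scheme of locally constant toric rank is an extension of an abelian scheme by a torus [FC, I.2.11]. ∎

## 7. Necessity of the hypotheses

We need a classical fact about abelian groups. Put $\Lambda=\mathbb Q_p/\mathbb Z_p$.

**Lemma 7.1.** *Let $U$ be a $p$-power torsion abelian group. If $\operatorname{Hom}(\Lambda,U)=0$ and $\operatorname{Ext}^1(\Lambda,U)$ is $p$-power torsion, then $U$ has finite exponent. Both hypotheses hold if $U$ is derived $p$-complete.*

*Proof.* The group $\operatorname{Ext}^1(\Lambda,U)$ surjects onto
$$\varprojlim\operatorname{Ext}^1(\mathbb Z/p^n,U)=\varprojlim U/p^nU=:\hat U .$$
So $\hat U$ is the union of the closed subgroups $\ker(p^a)$. By Baire's theorem one of them is open, and hence contains some $p^b\hat U$.

With $n=a+b$, it follows that $p^n$ kills $\hat U$ and its quotient $U/p^{n+1}U$. So $p^nU$ is a divisible $p$-group. It is zero because $\operatorname{Hom}(\Lambda,U)=0$.

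If $U$ is derived $p$-complete, then $\operatorname{RHom}(\mathbb Z[1/p],U)=0$. This gives $\operatorname{Hom}(\Lambda,U)=0$ and $\operatorname{Ext}^1(\Lambda,U)=U$. ∎

The group $\mathbb G_m$ has level $\le0$. So for any nil ideal $J$, Lemma 3.1 gives
$$\mathbb G_m(A,J)=1+J,\tag{7.1}$$
and this is a $p$-power torsion group placed in degree $0$.

*Proof of Theorem A(2).* After a base change we may assume that $pR=0$. For an $R$-algebra $A$, put $A'=A\otimes_RR'$. Lemma 5.1, applied over $A$ to $M=\mathbb Z$ and $N=\mathbb G_m$, shows that
$$C(A)=\operatorname{fib}\big(R\Gamma(A,\mathbb G_m)\to R\Gamma(A',\mathbb G_m)\big)$$
is derived $p$-complete. Hence so are its cohomology groups and their direct summands.

*The kernel.* Suppose that $A$ is an algebraically closed field with $A'=0$. Then $H^0C(A)=A^\times$ is nontrivial and $p$-divisible, which contradicts derived completeness. So $\operatorname{Spec}R'\to\operatorname{Spec}R$ is surjective, and $J=\ker f$ is a nil ideal. By Lemma 7.1, some $p^n$ kills $H^0C(R)=1+J$. That is, $x^{p^n}=0$ for all $x\in J$.

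*The image.* Take
$$A=R[t_1,t_2,\dots]/(t_i^{\,p^i+1}:i\ge1).$$
The augmentation ideals $\mathfrak n\subset A$ and $\mathfrak n'\subset A'$ are nil. The augmentations are split, so (7.1) shows that
$$U=\operatorname{coker}(1+\mathfrak n\to1+\mathfrak n')$$
is a direct summand of $H^1C(A)$. It is $p$-power torsion, so by Lemma 7.1 it is killed by $p^r$ for some $r\ge1$. For every $y\in R'$, the element
$$(1+yt_r)^{p^r}=1+y^{p^r}t_r^{p^r}$$
therefore comes from $A$. Comparing coefficients gives $y^{p^r}\in f(R)$. ∎

*Proof of Theorem C.* If such an $N$ exists, then $R\to R_0=R/I$ is a $p$-isogeny, and Theorem B(1) applies.

Conversely, assume that the functor is an equivalence. Put $U=1+I$ and $\mu=\mu_{p^\infty}=\mathbb G_m[p^\infty]$. By (7.1), $\mu(R,I)=U$. Hence
$$\operatorname{fib}\big(\operatorname{RHom}_R(\Lambda,\mu)\to\operatorname{RHom}_{R_0}(\Lambda,\mu)\big)=\operatorname{RHom}_{\mathbb Z}(\Lambda,U).\tag{7.2}$$
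We check the two hypotheses of Lemma 7.1. Note that $\Lambda$ is the BT group of the 1-motive $\Sigma\mathbb Z=[\mathbb Z\to0]$.

By (7.2), an element of $\operatorname{Hom}(\Lambda,U)$ is a map $h\colon\Lambda\to\mu$ over $R$ that vanishes over $R_0$. Then $(0,h)$ is a morphism from the triple of $\Sigma\mathbb Z$ to the triple of $\mathbb G_m$. There is no nonzero morphism of 1-motives $\Sigma\mathbb Z\to\mathbb G_m$. So $h=0$, by fullness.

By (7.2) again, an element $c\in\operatorname{Ext}^1(\Lambda,U)$ is the class of an extension $0\to\mu\to B\to\Lambda\to0$ together with a splitting over $R_0$. The splitting identifies $B_{R_0}$ with the BT group of $M_0=\mathbb G_m\oplus\Sigma\mathbb Z$. By essential surjectivity, the resulting triple comes from a 1-motive $M$ over $R$.

The inclusion $s_0\colon\Sigma\mathbb Z\to M_0$ is an element of $H^{-1}M(R_0)$. The obstruction to lifting it lies in $H^0M(R,I)$, which is $p$-power torsion by Lemma 3.1. So $qs_0$ lifts to $R$ for some power $q$ of $p$.

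On BT groups this gives a map $\Lambda\to B$ that lifts $q$ times the splitting. Its composite with $B\to\Lambda$ is multiplication by $q$, since this holds modulo $I$ and $\Lambda$ is étale. Hence the extension, together with its splitting over $R_0$, becomes trivial after pullback along $q\colon\Lambda\to\Lambda$. That is, $qc=0$.

By Lemma 7.1, some $p^n$ kills $1+I$. Then $x^{p^n}\in pR$ for all $x\in I$. If $p^a=0$ in $R$, we may take $N=ap^n$. ∎

For example, the Serre–Tate theorem for Deligne 1-motives holds for
$$\mathbb F_p[t_1,t_2,\dots]/(t_1^p,t_2^p,\dots)\to\mathbb F_p,$$
although the kernel is not nilpotent. It fails for $\mathbb F_p[t^{1/p^\infty}]/(t)\to\mathbb F_p$.
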